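\documentclass[11pt,a4paper]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}
\def\Aut{\mathsf{Aut}}
\def\id{\mathrm{id}}
\def\ra{\rightarrow}

\begin{document}
\title{Nielsen realization for shifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mapping class group of a shift of finite type consists of the flow
equivalences of its mapping torus up to isotopy. We prove that every
finite subgroup of this group comes from symmetries of a finite
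directed graph, if the shift is infinite and irreducible, and that the
resulting action on the mapping torus is unique up to conjugacy. In
particular, every mapping class of order two contains a homeomorphism
of order two, which was left open by Boyle and Chuysurichay. We also
give a version for zero-dimensional systems whose non-periodic points
are dense, and we show that a mapping class can have only finite orbits
on the set of circles without having an invariant cross section.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{bc} Boyle and Chuysurichay studied the mapping class group of
a shift of finite type. This group is defined for any homeomorphism $T$
of a compact zero-dimensional metrizable space $X$. The mapping torus
$Y$ of $T$ carries a flow, and a flow equivalence is a homeomorphism of
$Y$ that respects the direction of this flow. The flow equivalences
form a group $\cF(T)$, and the mapping class group $\cM(T)$ is its
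quotient by the subgroup $\cF_0(T)$ of those that are isotopic to the
identity.

Every automorphism of $T$ induces a mapping class, and so does every
automorphism of the return map to a cross section of the flow. For an
infinite irreducible shift of finite type this gives a lot of torsion,
because the automorphism group of an infinite mixing shift of finite
type contains all finite groups \cite{blr}. Boyle and Chuysurichay
relate the conjugacy classes of those involutions in $\cM(T)$ that come
from free involutions of cross sections to the equivariant flow
equivalence of Boyle and Sullivan \cite{bs}. They leave open whether
every element of order two in $\cM(T)$ is represented by a
homeomorphism of order two.

This is the first case of the Nielsen realization problem for $\cM(T)$:
does every finite subgroup of $\cM(T)$ lift to $\cF(T)$? For surfaces
the corresponding problem was solved by Kerckhoff \cite{kerckhoff}. For
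outer automorphism groups of free groups Zimmermann \cite{zimmermann},
Culler \cite{culler} and Khramtsov \cite{khramtsov} showed that finite
subgroups are realized by symmetries of finite graphs. We solve the
problem for $\cM(T)$ in section \ref{sec:lift}:

\bigskip

\textbf{Theorem} (Theorems \ref{thm:exist} and \ref{thm:unique}) \,
Assume that the non-periodic points of $T$ are dense in $X$ and that
$G$ is a finite group. Then every homomorphism $G \ra \cM(T)$ lifts to
a homomorphism $G \ra \cF(T)$. Every lift leaves a cross section
invariant, and any two lifts are conjugate by an element of $\cF_0(T)$.

\bigskip

For shifts of finite type this has a combinatorial form:

\bigskip

\textbf{Theorem} (Theorems \ref{thm:graph} and \ref{thm:classify}) \,
Assume that $T$ is an infinite irreducible shift of finite type. Then
every finite subgroup of $\cM(T)$ is induced by an isomorphic group of
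automorphisms of a finite directed graph whose edge shift is flow
equivalent to $T$. For a finite group $G$ the conjugacy classes of
homomorphisms $G \ra \cM(T)$ are in bijection with the $G$-flow
equivalence classes of $G$-actions on shifts of finite type that are
flow equivalent to $T$.

\bigskip

We use the description of cross sections by maps to the circle that
goes back to Schwartzman \cite{schwartzman}. The principle that a cross
section is determined up to isotopy by its cohomology class is known as
well; see Fried \cite{fried} for manifolds, and Boyle and Handelman
\cite{bh} for the zero-dimensional setting. The action of mapping
classes on cohomology is used in \cite{bc} and in the work of
Schmieding and Yang \cite{sy} on minimal subshifts. We add two
averaging steps. Summing over $G$ gives an invariant class, and this
reduces the lifting problem to an extension of $G$ by a group of time
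shifts. That extension need not split, but it does once we allow shifts
by multiples of $1/|G|$.

In section \ref{sec:exs} we test the two assumptions. If the
non-periodic points are not dense, then realization can fail for
$C_2 \times C_2$. If the group is infinite, then there is a necessary
condition for the existence of an invariant cross section, which is
used in \cite{bc}: all orbits of the group on the set of circles in $Y$
have to be finite. We show that this condition is \emph{not}
sufficient, even in a uniform version:

\bigskip

\textbf{Theorem} (Theorem \ref{thm:dihedral}) \,
Assume that $T$ is an infinite irreducible shift of finite type. Then
$\cM(T)$ contains an infinite dihedral group that changes the periods
of circles by a uniformly bounded factor, such that none of its
elements of infinite order has an invariant cross section.

\bigskip

The lifting statement, however, does extend to many infinite groups. In
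section \ref{sec:trees} we prove it for fundamental groups of graphs of
finite groups. These include all countable locally finite groups and
all finitely generated virtually free groups.

\section{Mapping class groups of zero-dimensional systems}

We fix our notation and refer to \cite{ps,bce,bc} for background on
flow equivalence and to \cite{lm} for shifts of finite type. By a
\emph{system} we mean a homeomorphism $T$ of a non-empty compact
zero-dimensional metrizable space $X$. We write $\Aut(T)$ for the group
of homeomorphisms of $X$ that commute with $T$. The mapping torus is
\[ Y = SX = (X \times \R)/\big((x,t+1) \sim (Tx,t)\big). \]
It carries the flow $[x,s]\cdot t = [x,s+t]$ and the map
$p_0 \colon Y \ra \R/\Z$ with $p_0[x,t] = t$. The periodic orbits of
the flow are called \emph{circles}.

Every path in $Y$ runs along an orbit. We need this with parameters:

\begin{lem} \label{lem:paths}
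Let $I$ be an interval containing $0$ and let
$\gamma \colon Y \times I \ra Y$ be continuous. Then there is a unique
continuous function $\beta \colon Y \times I \ra \R$ with
$\beta(y,0) = 0$ and $\gamma(y,u) = \gamma(y,0)\cdot\beta(y,u)$.
\end{lem}

\begin{proof}
Such a $\beta$ has to be the continuous lift of
$p_0\gamma(y,u) - p_0\gamma(y,0)$ to $\R$ that vanishes for $u=0$. With
this choice $u \mapsto \gamma(y,u)\cdot(-\beta(y,u))$ is a path in a
fiber of $p_0$. The fibers are homeomorphic to $X$, so the path is
constant.
\end{proof}

In particular, a homeomorphism $F$ of $Y$ determines a continuous
function $\alpha_F$ with $\alpha_F(y,0)=0$ and
\[ F(y\cdot t) = F(y) \cdot \alpha_F(y,t). \]
We call $F$ a \emph{flow equivalence} if $\alpha_F(y,-)$ is strictly
increasing for every $y$. Flow equivalences between the mapping tori of
two different systems are defined in the same way. We abbreviate
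$\cF(T)$, $\cF_0(T)$ and $\cM(T) = \cF(T)/\cF_0(T)$ by $\cF$, $\cF_0$
and $\cM$. Applying Lemma \ref{lem:paths} to an isotopy shows that
every $F \in \cF_0$ has the form
\begin{equation} \label{eq:isotopy}
F(y) = y \cdot \beta(y) \quad
\text{for a continuous function } \beta \colon Y \ra \R.
\end{equation}

A \emph{cross section} is a closed subset $C \subset Y$ such that
$C \times \R \ra Y$, $(c,t) \mapsto c\cdot t$, is a surjective local
homeomorphism. We use the following standard facts \cite{ps,bce}. The
first return time $r \colon C \ra (0,\infty)$ is continuous, and the
return map $R_C(c) = c \cdot r(c)$ is a system that is flow equivalent
to $T$. If $T$ is an infinite irreducible shift of finite type, then so
is every system that is flow equivalent to it. The non-periodic points
of such a shift are dense.

\begin{defn}
A subgroup $H \subset \cM$ \emph{has an invariant cross section} if
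there is a cross section $C$ such that every element of $H$ has a
representative $F \in \cF$ with $F(C) = C$. For a single mapping class
we apply this to the subgroup that it generates.
\end{defn}

\section{Basic results about clocks}

For a continuous map $p \colon Y \ra \R/\Z$ let
$\Delta_p \colon Y \times \R \ra \R$ be the continuous lift of
$p(y\cdot t) - p(y)$ with $\Delta_p(y,0) = 0$. Uniqueness of lifts
gives
\begin{align}
\Delta_p(y,s+t) &= \Delta_p(y,s) + \Delta_p(y\cdot s,t), \label{eq:cocycle}\\
\Delta_{p+q}(y,t) &= \Delta_p(y,t) + \Delta_q(y,t), \label{eq:sum}\\
\Delta_{p \circ F}(y,t) &= \Delta_p(F(y),\alpha_F(y,t))
\quad \text{for } F \in \cF. \label{eq:pullback}
\end{align}

\begin{defn}
A continuous map $p \colon Y \ra \R/\Z$ is a \emph{clock} if
$\Delta_p(y,-)$ is strictly increasing for every $y \in Y$. An element
of the abelian group $[Y,\R/\Z]$ of homotopy classes is \emph{positive}
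if it contains a clock.
\end{defn}

The map $p_0$ is a clock. By \eqref{eq:sum} and \eqref{eq:pullback},
sums of clocks are clocks, and $p \circ F$ is a clock if $p$ is a clock
and $F \in \cF$. Hence the positive classes are closed under addition
and under the right action of $\cM$ on $[Y,\R/\Z]$ by precomposition.

Let $p$ be a clock. By compactness $\Delta_p(-,1)$ has a positive lower
bound. Together with \eqref{eq:cocycle} this shows that
$(y,t) \mapsto (y,\Delta_p(y,t))$ is a proper continuous bijection of
$Y \times \R$, so it is a homeomorphism. We can therefore define a
continuous flow $\phi^p$ on $Y$ by
\[ \phi^p_s(y) = y \cdot t, \quad \text{where } \Delta_p(y,t) = s. \]
It has the same oriented orbits as the original flow, and
\begin{equation} \label{eq:natural}
p \circ \phi^p_s = p + s, \qquad
F \circ \phi_s^{p \circ F} = \phi^p_s \circ F \quad \text{for } F \in \cF.
\end{equation}

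The next three lemmas are versions of known facts
\cite{schwartzman,fried,bh,bce}. We prove them in the form in which we
need them.

\begin{lem} \label{lem:sections}
The cross sections are exactly the zero sets of clocks. Two clocks with
the same zero set are homotopic.
\end{lem}

\begin{proof}
Let $p$ be a clock and let $C = p^{-1}(0)$. The map
$(c,s) \mapsto \phi^p_s(c)$ identifies $C \times \R \ra Y$ with the
pullback of the covering $\R \ra \R/\Z$ along $p$. As
$(c,t) \mapsto (c,\Delta_p(c,t))$ is a homeomorphism of $C \times \R$,
the set $C$ is a cross section. Conversely, a cross section with return
time $r$ is the zero set of the clock that sends $c \cdot t$ to
$t/r(c)$ for $0 \leq t \leq r(c)$.

If $p$ and $q$ are clocks with zero set $C$, then $\Delta_p(c,-)$ and
$\Delta_q(c,-)$ both take the value $k \in \Z$ at the $k$th return time
of $c \in C$. By \eqref{eq:cocycle} the formula
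$h(c\cdot t) = \Delta_q(c,t) - \Delta_p(c,t)$ then gives a well-defined
function $h \colon Y \ra \R$. It is continuous because
$C \times \R \ra Y$ is an open surjection, and $q = p+h$ modulo $\Z$.
\end{proof}

\begin{lem} \label{lem:aut}
Let $p$ be a clock with zero set $C$. Then $[c,s] \mapsto \phi^p_s(c)$
is a flow equivalence $SC \ra Y$. It identifies $\Aut(R_C)$, acting by
$\psi[c,s] = [\psi(c),s]$, with the group
\[ \cF_p := \{F \in \cF \mid p \circ F = p\}. \]
\end{lem}

\begin{proof}
The return map $R_C$ is the restriction of $\phi^p_1$, so the first
claim follows from the description of the covering
$C \times \R \ra Y$ in the previous proof. An automorphism of $R_C$
does not change the coordinate $s$, so it preserves $p$. Conversely, an
element of $\cF_p$ preserves $C$ and commutes with $\phi^p$ by
\eqref{eq:natural}. Hence it is induced by its restriction to $C$, and
this restriction commutes with $R_C$.
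\end{proof}

Two maps $p,q \colon Y \ra \R/\Z$ are homotopic if and only if
$q = p+h$ modulo $\Z$ for a continuous function $h \colon Y \ra \R$.
For clocks such a homotopy comes from an isotopy:

\begin{lem} \label{lem:move}
Assume that $p$ and $q = p+h$ are clocks, where $h \colon Y \ra \R$ is
continuous. Then
\[ D(y) = \phi^p_{h(y)}(y) \]
defines an element $D \in \cF_0$ with $p \circ D = q$.
\end{lem}

\begin{proof}
The map $D$ is continuous, and $p \circ D = q$ by \eqref{eq:natural}.
Let $y' = \phi^q_s(y) = y \cdot t$. Then
\[ s = \Delta_q(y,t) = \Delta_p(y,t) + h(y') - h(y), \]
and therefore
\[ D(y') = \phi^p_{h(y') + \Delta_p(y,t)}(y) = \phi^p_{s + h(y)}(y)
= \phi^p_s(D(y)). \]
Thus $D \circ \phi^q_s = \phi^p_s \circ D$. If we put
$D'(y) = \phi^q_{-h(y)}(y)$, then we get
$D(D'(y)) = \phi^p_{-h(y)}(D(y)) = y$. Exchanging the roles of $p$ and
$q$ gives $D' \circ D = \id$. So $D$ is a homeomorphism that carries
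$\phi^q$ to $\phi^p$, and in particular it is a flow equivalence.

For $0 \leq u \leq 1$ the map $p + uh$ is a clock, because
$\Delta_{p+uh} = (1-u)\Delta_p + u\Delta_q$. Hence the maps
$y \mapsto \phi^p_{uh(y)}(y)$ form an isotopy from the identity to $D$.
\end{proof}

\section{Identifying the subgroups with an invariant cross section}

In this section $T$ is an arbitrary system. The equivalence of the
first three conditions below is a reformulation of the lemmas above.
The fourth condition is the one that applies to finite groups.

\begin{prop} \label{prop:criterion}
For a subgroup $H \subset \cM$ the following are equivalent:
\begin{enumerate}
\item $H$ has an invariant cross section.
\item $H$ fixes a positive class.
\item There is a clock $p$ such that every element of $H$ has a
representative in $\cF_p$.
\item Some positive class has a finite $H$-orbit.
\end{enumerate}
\end{prop}

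\begin{proof}
Assume (1) and choose a clock $p$ whose zero set is the invariant cross
section $C$. If $F(C) = C$, then $p \circ F$ is a clock with the same
zero set. By Lemma \ref{lem:sections} the class of $p$ is fixed by $H$,
so (2) holds.

Assume that $H$ fixes the class of a clock $p$ and let $F$ represent an
element of $H$. The clocks $p$ and $p \circ F$ are homotopic, so Lemma
\ref{lem:move} gives $D \in \cF_0$ with $p \circ D = p \circ F$. Then
$FD^{-1}$ lies in $\cF_p$ and represents the same mapping class as $F$.
Thus (2) implies (3), and (3) implies (1) with $C = p^{-1}(0)$.

Condition (2) is a special case of (4). Conversely, the sum of the
elements of a finite orbit of positive classes is positive and is fixed
by $H$.
\end{proof}

\begin{cor} \label{cor:roots}
If a subgroup of finite index in $H \subset \cM$ has an invariant cross
section, then so does $H$. In particular, every root of a mapping class
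with an invariant cross section has an invariant cross section. \qed
\end{cor}

\begin{rem}
Proposition \ref{prop:criterion} represents each element of a finite
subgroup by an automorphism of one return map $R_C$. This does
\emph{not} yet solve the realization problem. The automorphism $R_C$
induces $\phi^p_1$, which is isotopic to the identity, so a mapping
class of order two might be represented by a square root of $R_C$. In
the next section we correct such representatives by fractional time
shifts.
\end{rem}

\section{Lifting finite groups of mapping classes} \label{sec:lift}

In this section and the next one we assume that the non-periodic points
of $T$ are dense in $X$. Then the non-periodic orbits of the flow are
dense in $Y$. A \emph{lift} of a homomorphism $\rho \colon G \ra \cM$
is a homomorphism $G \ra \cF$ whose composite with the projection
$\cF \ra \cM$ is $\rho$.

Let $V$ be the real vector space of continuous functions $Y \ra \R$
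that are constant on orbits. If $T$ has a dense orbit, then $V = \R$.
The group $\cF$ acts linearly on $V$ by $Fv = v \circ F^{-1}$. By
\eqref{eq:isotopy} the subgroup $\cF_0$ acts trivially, so $V$ is a
representation of $\cM$. For a fixed clock $p$ and $v \in V$ we put
\[ \Phi_v(y) := \phi^p_{v(y)}(y). \]

\begin{lem} \label{lem:shifts}
The map $v \mapsto \Phi_v$ is an injective homomorphism $V \ra \cF_0$
whose image contains $\cF_p \cap \cF_0$. For $F \in \cF_p$ we have
$F\Phi_vF^{-1} = \Phi_{Fv}$.
\end{lem}

\begin{proof}
As $v$ is constant on orbits, $\Delta_{p+v} = \Delta_p$. So $p+v$ is a
clock, and $\Phi_v \in \cF_0$ by Lemma \ref{lem:move}. Constancy on
orbits also gives $\Phi_v\Phi_w = \Phi_{v+w}$. If $\Phi_v = \id$, then
$v$ vanishes on all non-periodic orbits. These are dense, so $v = 0$.

Let $F \in \cF_p \cap \cF_0$ and write $F(y) = y \cdot \beta(y)$ as in
\eqref{eq:isotopy}. Then $F(y) = \phi^p_{v(y)}(y)$ for the continuous
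function $v(y) = \Delta_p(y,\beta(y))$. The equation $p \circ F = p$
says that $v$ has integer values. Orbits are connected, so $v \in V$
and $F = \Phi_v$.

The last claim holds because elements of $\cF_p$ commute with $\phi^p$.
\end{proof}

\begin{thm} \label{thm:exist}
Assume that the non-periodic points of $T$ are dense and that $G$ is a
finite group. Then every homomorphism $\rho \colon G \ra \cM$ has a
lift. The image of every lift is contained in $\cF_q$ for some clock
$q$, so it leaves a cross section invariant.
\end{thm}

\begin{proof}
All orbits of $\rho(G)$ are finite. By Proposition \ref{prop:criterion}
there are a clock $p$ and representatives $F_g \in \cF_p$ of the
classes $\rho(g)$. The element $F_gF_hF_{gh}^{-1}$ lies in
$\cF_p \cap \cF_0$, so by Lemma \ref{lem:shifts} there is a unique
$c(g,h) \in V$ with
\[ F_gF_h = \Phi_{c(g,h)}F_{gh}. \]
We let $G$ act on $V$ via $\rho$. Computing $F_gF_hF_k$ in two ways and
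using the injectivity of $\Phi$ yields
\begin{equation} \label{eq:twococycle}
c(g,h) + c(gh,k) = g\,c(h,k) + c(g,hk).
\end{equation}
We define
\[ b(g) := \frac{1}{|G|}\sum_{k \in G} c(g,k) \in V. \]
Averaging \eqref{eq:twococycle} over $k$ gives
$c(g,h) + b(gh) = g\,b(h) + b(g)$. The flow equivalence
$\lambda(g) := \Phi_{-b(g)}F_g$ represents $\rho(g)$, and
\[ \lambda(g)\lambda(h) = \Phi_{-b(g) - g\,b(h) + c(g,h)}F_{gh}
= \Phi_{-b(gh)}F_{gh} = \lambda(gh). \]
Hence $\lambda$ is a lift.

If $\lambda$ is any lift, then
$q = \sum_{g \in G} p_0 \circ \lambda(g)$ is a clock, and
$q \circ \lambda(h) = q$ for all $h \in G$.
\end{proof}

\begin{thm} \label{thm:unique}
Under the assumptions of Theorem \ref{thm:exist}, let $\lambda$ and
$\mu$ be two lifts of $\rho$. Then there is an $E \in \cF_0$ with
$\mu(g) = E\lambda(g)E^{-1}$ for all $g \in G$.
\end{thm}

\begin{proof}
Consider the clocks
\[ p = \sum_{g \in G} p_0 \circ \lambda(g) \quad \text{and} \quad
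q = \sum_{g \in G} p_0 \circ \mu(g). \]
We have $\lambda(G) \subset \cF_p$ and $\mu(G) \subset \cF_q$. As
$\lambda(g)$ is isotopic to $\mu(g)$, the two clocks are homotopic.
Lemma \ref{lem:move} gives $D \in \cF_0$ with $p \circ D = q$, and then
$\mu' = D\mu D^{-1}$ is a lift of $\rho$ with values in $\cF_p$.

By Lemma \ref{lem:shifts} we can write
$\mu'(g) = \Phi_{z(g)}\lambda(g)$ with a unique $z(g) \in V$. Both
$\lambda$ and $\mu'$ are homomorphisms, so $z(gh) = z(g) + g\,z(h)$.
The average $v = \frac{1}{|G|}\sum_{h} z(h)$ therefore satisfies
$v = z(g) + gv$, and
\[ \Phi_v\lambda(g)\Phi_v^{-1} = \Phi_{v - gv}\lambda(g) = \mu'(g). \]
So $E = D^{-1}\Phi_v$ has the required property.
\end{proof}

\begin{cor}
Every element of order $n$ in $\cM$ is represented by a flow
equivalence of order $n$. If $\lambda$ lifts the inclusion of a finite
subgroup $G \subset \cM$, then every element of the centralizer of $G$
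in $\cM$ has a representative that commutes with $\lambda(G)$.
\end{cor}

\begin{proof}
The first claim is Theorem \ref{thm:exist} for a cyclic group. If $F$
represents an element of the centralizer, then $F\lambda F^{-1}$ is a
second lift. It equals $E\lambda E^{-1}$ for some $E \in \cF_0$, and we
take $E^{-1}F$.
\end{proof}

An automorphism of a finite directed graph acts on its edge shift one
edge at a time, and hence on the mapping torus of the edge shift.

\begin{thm} \label{thm:graph}
Assume that $T$ is an infinite irreducible shift of finite type and
that $G \subset \cM$ is a finite subgroup. Then there are a finite
strongly connected directed graph $\Gamma$ with a faithful $G$-action
and a flow equivalence $SX_\Gamma \ra Y$, where $X_\Gamma$ is the edge
shift of $\Gamma$, such that the resulting action of $G$ on $Y$ lifts
the inclusion $G \subset \cM$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:exist} and Lemma \ref{lem:aut}, a lift of the
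inclusion is given by a homomorphism $G \ra \Aut(R_C)$ for some cross
section $C$. The system $R_C$ is an irreducible shift of finite type.
Choose a generating partition of $C$ into finitely many clopen sets and
replace it by the common refinement of its $G$-translates. The new
partition still generates, and $G$ permutes its members. Coding by this
partition turns $R_C$ into a $k$-step shift of finite type for some
$k \geq 1$, on which $G$ acts by permuting the letters.

Let $\Gamma$ be the graph whose vertices are the allowed words of
length $k$ and whose edges are the allowed words of length $k+1$. It is
strongly connected, the group $G$ acts on it letter by letter, and its
edge shift is equivariantly conjugate to $R_C$. The action is faithful
because it induces the inclusion of $G$ into $\cM$.
\end{proof}

\section{Relating conjugacy in $\cM$ to equivariant flow equivalence}

Let $G$ be a finite group. A \emph{$G$-system} is a system $T'$ on a
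space $X'$ together with a homomorphism $G \ra \Aut(T')$. Two
$G$-systems are \emph{$G$-flow equivalent} if there is a
$G$-equivariant flow equivalence between their mapping tori. For free
actions on irreducible shifts of finite type this relation is studied
in \cite{bs} in terms of matrices over $\Z[G]$. We do not require the
action to be free or faithful.

If $T'$ is a $G$-system and $E \colon SX' \ra Y$ is a flow equivalence,
then $g \mapsto EgE^{-1}$ is a homomorphism $G \ra \cF$. The conjugacy
class of its composite with $\cF \ra \cM$ does not depend on $E$, and
it only depends on the $G$-flow equivalence class of $T'$. The
following result extends the treatment of free involutions in \cite{bc}
to all finite groups of mapping classes.

\begin{thm} \label{thm:classify}
Assume that the non-periodic points of $T$ are dense and that $G$ is a
finite group. Then this construction is a bijection from the set of
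$G$-flow equivalence classes of $G$-systems that are flow equivalent to
$T$ to the set of conjugacy classes of homomorphisms $G \ra \cM$.
\end{thm}

\begin{proof}
A homomorphism $G \ra \cM$ has a lift with values in $\cF_q$ for some
clock $q$ by Theorem \ref{thm:exist}. By Lemma \ref{lem:aut} it
therefore comes from a $G$-action on the return map to $q^{-1}(0)$.
This proves surjectivity.

Assume that two $G$-systems with flow equivalences
$E_1 \colon SX_1 \ra Y$ and $E_2 \colon SX_2 \ra Y$ give conjugate
homomorphisms. After composing $E_1$ with an element of $\cF$ we can
assume that the homomorphisms are equal. Theorem \ref{thm:unique} gives
$E \in \cF_0$ with $E_2gE_2^{-1} = EE_1gE_1^{-1}E^{-1}$ for all
$g \in G$. Thus $E_2^{-1}EE_1$ is a $G$-equivariant flow equivalence.
\end{proof}

\begin{rem}
By Theorem \ref{thm:unique}, the fixed point set in $Y$ of a lift of a
finite subgroup $G \subset \cM$ is well-defined up to isotopy. It is a
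union of orbits, because the lift commutes with a flow $\phi^q$.
Elements of $\cF_0$ preserve every orbit, so this set does not depend
on the lift at all.
\end{rem}

\section{The cases $C_2 \times C_2$ and $D_\infty$} \label{sec:exs}

Theorem \ref{thm:exist} has one assumption on the system and one on the
group. We give an example for each of them.

\subsection{The group $C_2 \times C_2$ and a periodic system}
Let $Q = \{\pm 1, \pm i, \pm j, \pm k\}$ be the quaternion group and
let $X = (Q \times \N) \cup \{\infty\}$ be the one-point
compactification of the discrete space $Q \times \N$. The group $Q$
acts on $X$ by left multiplication, fixing $\infty$. We take $T$ to be
the action of the central element $-1$. Then $Q \subset \Aut(T)$. The
mapping class of $T$ is trivial, so we obtain a homomorphism
\[ C_2 \times C_2 \cong Q/\{\pm 1\} \ra \cM. \]
It is injective, because $Q/\{\pm 1\}$ permutes the circles of period
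two freely.

\begin{prop}
This homomorphism has no lift.
\end{prop}

\begin{proof}
We show that the classes of $i$ and $j$ have no commuting
representatives. The space $Y$ is the quotient of $X \times \R$ by
$\delta(x,t) = (Tx,t-1)$. By \eqref{eq:isotopy}, any representatives of
$i$ and $j$ are covered by homeomorphisms
\[ I(x,t) = (ix,\, t + \beta_1[ix,t]), \qquad
   J(x,t) = (jx,\, t + \beta_2[jx,t]) \]
of $X \times \R$, with $\beta_1,\beta_2 \colon Y \ra \R$ continuous.
These commute with $\delta$ and are increasing in $t$.

If the representatives commute, then
$IJI^{-1}J^{-1}(x,t) = \delta^{n(x,t)}(x,t)$ for an integer $n(x,t)$.
Comparing second coordinates shows that $n$ is continuous. The first
coordinate of the left-hand side is $Tx$, so $n(x,t)$ is odd for
$x \neq \infty$. By continuity $n$ is equal to an odd constant $m$ on
the line $\{\infty\} \times \R$.

On this line $I$ and $J$ are increasing homeomorphisms that commute
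with integer translations, and $IJI^{-1} = J - m$. The Poincar\'e
translation number is invariant under conjugation, so $m = 0$. This is
a contradiction.
\end{proof}

\subsection{The group $D_\infty$ and shifts of finite type}
Let $T$ be an infinite irreducible shift of finite type. A subgroup of
$\cM$ with an invariant cross section $C$ preserves the number of
points in which a circle meets $C$. Hence it changes the periods of
circles by a bounded factor, and all its orbits on the set of circles
are finite. The converse fails:

\begin{thm} \label{thm:dihedral}
Assume that $T$ is an infinite irreducible shift of finite type. Then
there is an infinite dihedral subgroup $H \subset \cM$ with the
following properties:
\begin{enumerate}
\item There is a constant $K$ such that every element of $H$ maps every
circle of period $n$ to a circle of period at most $Kn$. In particular,
all $H$-orbits of circles are finite.
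\item No element of infinite order in $H$ has an invariant cross
section.
\end{enumerate}
\end{thm}

Both properties are invariant under flow equivalence, so we first
choose a convenient presentation.

\begin{lem} \label{lem:loops}
The shift $T$ is flow equivalent to the edge shift of a graph that has
at least six loops at one vertex.
\end{lem}

\begin{proof}
In a sufficiently high block presentation there are a vertex $v$ and a
cycle that avoids $v$. There are then infinitely many first return
paths at $v$, and we choose $N$ such that at least six of them have
length at most $N$. We delete the edges that leave $v$. In their place
we insert one edge for each first return path at $v$ of length at most
$N$, and one edge for each path of length $N$ that starts at $v$ and
does not return to $v$.

Every bi-infinite path in the old graph is a concatenation of edges of
the new graph in a unique way. Whether a position is a cutting point
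only depends on the $N$ preceding edges. So the new edge shift is the
return map to a clopen cross section of the old one.
\end{proof}

From now on $T$ is such an edge shift. We call two of the loops $a$ and
$b$; these are the \emph{counter letters}. We label four other loops by
the pairs $\langle z,z'\rangle$ with $z,z' \in \{+1,-1\}$; these are
the \emph{belt letters}. The counter will be driven by a suffix
replacement of the kind that generates Thompson's groups, and the belt
by alternating block swaps as in the reversible automata of Margolus
\cite{margolus}.

On the set of non-empty finite or left-infinite words in $a$ and $b$ we
define
\begin{equation} \label{eq:counter}
s(wa) = waa, \qquad s(wbb) = wb, \qquad s(wab) = wba, \qquad s(b) = a,
\end{equation}
where $w$ may be empty. Every word has exactly one of the four forms on
the left, and exactly one of the four forms on the right. So $s$ is a
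bijection, and it changes the length of a finite word by at most one.

Let $\sigma \in \Aut(T)$ be the involution that replaces every belt
letter $\langle z,z'\rangle$ by $\langle z',z\rangle$. Let $\tau$ be
the rule that makes the following changes simultaneously everywhere in
a bi-infinite path:
\begin{itemize}
\item If two belt letters are adjacent, then the right entry of the
first one is exchanged with the left entry of the second one.
\item If a maximal run $u$ of counter letters is followed by a belt
letter with left entry $z$, then $u$ is replaced by $s^z(u)$ and this
entry is replaced by $-z$.
\end{itemize}

\begin{lem}
The rule $\tau$ defines a flow equivalence whose square is the
identity.
\end{lem}

\begin{proof}
All letters involved are loops at the same vertex, so paths are sent to
paths. In the second rule only a suffix of $u$ is replaced. According
to the four cases of \eqref{eq:counter}, this suffix is $a$, $bb$, $ab$
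or $b$ if $z=+1$, and it is $aa$, $b$, $ba$ or $a$ if $z=-1$. We call
it the active suffix. It can be recognized from a bounded window, so
regarding each active suffix as a single symbol gives the return map to
a clopen cross section $C$.

The rule replaces an active suffix by the active suffix of the new run.
Hence $\tau$ is a sliding block code from this return map to itself. It
is an involution, because $(u,z) \mapsto (s^z(u),-z)$ is one. So
$\tau \in \Aut(R_C)$, and Lemma \ref{lem:aut} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dihedral}]
Let $H \subset \cM$ be generated by the classes of $\sigma$ and $\tau$.
Both rules preserve the decomposition of a path into maximal runs of
counter letters, maximal runs of belt letters, and other edges. The
only pieces whose length can change are counter runs that are followed
by a belt run.

Consider such a run $u$ in a periodic path, followed by $L$ belt
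letters with entries $z_1,\ldots,z_{2L}$. Whenever $s^z$ is applied to
the counter, the sum of these entries decreases by $2z$, and all other
changes only permute the entries. So any word in $\sigma$ and $\tau$
turns $u$ into $s^j(u)$ and the entries into $z'_1,\ldots,z'_{2L}$,
where
\[ 2j = \sum_{i=1}^{2L} z_i - \sum_{i=1}^{2L} z_i'. \]
Thus $|j| \leq 2L$, and the length of the counter run grows by at most
$2L$. Summing over one period proves (1), with $K=3$ in the chosen
presentation.

Let $\gamma = \sigma\tau$, and put $P = \langle +1,+1\rangle$ and
$M = \langle -1,-1\rangle$. On the positions $1,\ldots,2L$ of the
entries in a belt run, $\tau$ acts as
$(2\;3)(4\;5)\cdots(2L-2\;\;2L-1)$ and $\sigma$ acts as
$(1\;2)(3\;4)\cdots(2L-1\;\;2L)$. The product is a cycle of length
$2L$. Hence, during $2L$ applications of $\gamma$, every entry is in
position $1$ exactly once when $\tau$ is applied. If we describe a
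circle by one period of its path, then $\gamma^{2L}$ therefore maps
$uP^L$ to $s^{2L}(u)M^L$. In particular
\begin{equation} \label{eq:twocircles}
\gamma^{2L}(aP^L) = a^{2L+1}M^L \quad \text{and} \quad
\gamma^{2L}(b^{2L+1}P^L) = bM^L.
\end{equation}

Assume that $\gamma$ fixes the class of a clock $p$. The function
$f(x) = \Delta_p([x,0],1)$ is continuous and positive on $X$, and the
degree of $p$ on the circle given by a primitive word $w$ is
\[ \ell(w) = \sum_{i=0}^{|w|-1} f(T^iw^\infty) > 0. \]
A flow equivalence maps circles to circles by orientation preserving
homeomorphisms, so $\ell$ is invariant under $\gamma$. For a counter
letter $x$, a belt letter $B$ and $1 \leq n \leq 2L+1$, the uniform
continuity of $f$ gives
\[ \ell(x^nB^L) = n\,\ell(x) + L\,\ell(B) + o(L)
\quad \text{as } L \ra \infty. \]
We apply $\ell$ to \eqref{eq:twocircles}, divide by $L$ and pass to the
limit. This yields
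\[ \ell(P) = 2\ell(a) + \ell(M) \quad \text{and} \quad
2\ell(b) + \ell(P) = \ell(M). \]
Hence $\ell(a) + \ell(b) = 0$, which is impossible.

So $\gamma$ fixes no positive class. By Proposition
\ref{prop:criterion} and Corollary \ref{cor:roots}, no power $\gamma^n$
with $n \neq 0$ has an invariant cross section. In particular the class
of $\gamma$ has infinite order, so $H$ is infinite dihedral. Its
elements of infinite order are the classes of these powers, and this
proves (2).
\end{proof}

\section{The case of graphs of finite groups} \label{sec:trees}

The group of Theorem \ref{thm:dihedral} has no invariant cross section,
but it does lift to $\cF$, because it is the free product of two groups
of order two. Theorem \ref{thm:unique} allows us to treat amalgamated
products and HNN extensions as well.

Consider a connected graph of groups with vertex groups $G_v$, edge
groups $G_e$ and injections $\iota_e \colon G_e \ra G_{o(e)}$ and
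$\kappa_e \colon G_e \ra G_{t(e)}$ into the groups at the origin and
the terminus of $e$. The graph may be infinite. We choose a spanning
tree. The fundamental group $\Pi$ is generated by the groups $G_v$ and
one element $x_e$ for each edge, subject to the relations
\[ x_e\iota_e(g)x_e^{-1} = \kappa_e(g) \quad \text{for } g \in G_e,
\qquad x_e = 1 \quad \text{for } e \text{ in the tree}; \]
see \cite[Chapter I, \S 5]{serre}.

\begin{thm} \label{thm:trees}
Assume that the non-periodic points of $T$ are dense and that $\Pi$ is
the fundamental group of a graph of finite groups. Then every
homomorphism $\rho \colon \Pi \ra \cM$ has a lift.
\end{thm}

\begin{proof}
We choose a root in the spanning tree and define lifts $\lambda_v$ of
$\rho|_{G_v}$ by induction on the distance from the root. At the root
we use Theorem \ref{thm:exist}. At any other vertex $v$ we start with
an arbitrary lift. On the group of the tree edge that leads from $v$
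towards the root we now have two lifts of the same homomorphism. By
Theorem \ref{thm:unique} they agree after we conjugate $\lambda_v$ by
an element of $\cF_0$. This takes care of the relations for all edges
in the tree.

For an edge $e$ outside the tree we choose a representative $F$ of
$\rho(x_e)$. Then
\[ g \mapsto F\lambda_{o(e)}(\iota_e(g))F^{-1} \quad \text{and} \quad
g \mapsto \lambda_{t(e)}(\kappa_e(g)) \]
are two lifts of the same homomorphism $G_e \ra \cM$. By Theorem
\ref{thm:unique}, conjugation by some $E \in \cF_0$ carries the first
one to the second one. We send $x_e$ to $EF$. All defining relations of
$\Pi$ then hold in $\cF$.
\end{proof}

\begin{cor}
If the non-periodic points of $T$ are dense, then all countable locally
finite subgroups and all finitely generated virtually free subgroups of
$\cM$ lift to $\cF$.
\end{cor}

\begin{proof}
A countable locally finite group is an increasing union of finite
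groups, so it is the fundamental group of a ray of finite groups. By
the theorem of Karrass, Pietrowski and Solitar \cite{kps}, a finitely
generated virtually free group is the fundamental group of a finite
graph of finite groups.
\end{proof}

\end{document}
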